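\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{Nonfreeness of algebras of symmetric Hilbert modular forms from seven Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
We give a short proof of Stuken's theorem that the algebra of symmetric Hilbert modular forms of even weight for $\mathbb{Q}(\sqrt{d})$ is not free when $d\neq 2,3,5$. In large weight seven of the first Fourier coefficients can be prescribed arbitrarily, while three generators leave room for only six. The proof uses no volumes and has no special cases. We also settle a variant of the statement that arises from a sign in Stuken's paper. This variant has exactly two exceptions with $d>5$, namely $d=6$ and $d=15$.
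\end{abstract}

\section*{Introduction}
Let $d>1$ be square-free and let $\K=\mathbb{Q}(\sqrt d)$, with discriminant $D$, ring of integers $\OO$ and conjugation $\lambda\mapsto\lambda'$. The condition $d\neq2,3,5$ is equivalent to $D>12$. We attach to $\K$ the even lattice of signature $(2,2)$
$$L=\mathbb{Z}\oplus\mathbb{Z}\oplus\OO,\qquad Q(a,b,\lambda)=\lambda\lambda'-ab,$$
with the scalar product given by $(v,v)=2Q(v)$, and we use $a,b,\lambda,\lambda'$ as coordinates on $L\otimes\mathbb{C}$. Let $H$ be the upper half-plane. For $z=(z_1,z_2)\in H^2$ put
$$\omega(z)=(1,z_1z_2,z_1,z_2),\qquad y_i=\operatorname{Im}z_i,\qquad h(z)=y_1y_2.$$
Then $Q(\omega(z))=0$ and $(\omega(z),\overline{\omega(z)})=4h(z)$. The cone $\mathbb{C}^*\omega(H^2)$ is one of the two components of $\{\omega: Q(\omega)=0,\ (\omega,\overline\omega)>0\}$. Its stabilizer $O^+(L)\subset O(L)$ acts on $H^2$ by the rule $g\omega(z)=j(g,z)\,\omega(gz)$.

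\begin{definition}
A form of weight $k$ for $\Gamma\subseteq O^+(L)$ is a holomorphic function $f$ on $H^2$ with $f(gz)=j(g,z)^kf(z)$ for all $g\in\Gamma$, or equivalently a $\Gamma$-invariant holomorphic function of degree $-k$ on the cone. We write $A_k(\Gamma)$ for the space of such forms and $A(\Gamma)=\bigoplus_{k\text{ even}}A_k(\Gamma)$. This algebra is called free if it is generated by algebraically independent forms.
\end{definition}

The group $O^+(L)/\{\pm1\}$ is generated by the Hurwitz--Maass extension of $PSL_2(\OO)$ and the involution $\sigma(z_1,z_2)=(z_2,z_1)$, and up to sign $j$ is the usual factor of automorphy \cite[Theorem 2]{HK}. Depending on the convention, symmetric Hilbert modular forms are the forms for $\langle SL_2(\OO),\sigma\rangle$, for $\langle GL_2^+(\OO),\sigma\rangle$, or for $O^+(L)$. To cover all of these, we let $\Gamma$ be any subgroup of $O^+(L)$ containing the image of $SL_2(\OO)$.

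The inverse different $\OO^\vee$ consists of the numbers $\nu=\frac12(n+r/\sqrt D)$ with $n,r\in\mathbb{Z}$ and $r\equiv nD\pmod 2$. With $\ee(x)=e^{2\pi ix}$ we have
$$\ee(\nu z_1+\nu'z_2)=q^n\xi^r,\qquad q=\ee\Big(\frac{z_1+z_2}{2}\Big),\quad \xi=\ee\Big(\frac{z_1-z_2}{2\sqrt D}\Big).$$
Let $I$ be the set of such pairs $(n,r)$ with $|r|\leq n\sqrt D$. They correspond to $\nu=0$ and to the totally positive $\nu$. We need two textbook facts.

\begin{theorem}[G\"otzky--Koecher, see {\cite[Theorem 1.20]{Bru}}]\label{koecher}
Every $f\in A_k(\Gamma)$ has an absolutely convergent expansion $f=\sum_{(n,r)\in I}c_f(n,r)q^n\xi^r$.
\end{theorem}

\begin{theorem}[Baily--Borel \cite{BB}]\label{bb}
For a group commensurable with the Hilbert modular group, the algebra of forms of even weight is finitely generated, has transcendence degree $3$, and embeds the quotient of $H^2$ in a projective space.
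\end{theorem}

The main result is the following.

\begin{theorem}\label{main}
Let $d\neq2,3,5$. Then $A(\Gamma)$ cannot be generated by three forms. In particular, the algebra of symmetric Hilbert modular forms of even weight for $\mathbb{Q}(\sqrt d)$ is not free.
\end{theorem}

The nonfreeness is due to Stuken \cite{St17}, who later studied subgroups of finite index as well \cite{St19}. The proof in \cite{St17} applies Bruinier's volume formula to the Jacobian of the generators. It classifies the roots of the lattice and computes local densities for each class of $d$ modulo $4$, goes through a list of small discriminants, and finishes $d=6,13,21$ with earlier computations for these fields.

Our proof reduces Fourier expansions modulo $q^3$. If there are three generators, the forms of a given weight then become, up to a common factor, polynomials of degree at most two in two variables. So they span at most six dimensions. For $D>12$, Poincar\'e series span at least seven. The idea of finding an obstruction to freeness at a cusp is used by Vinberg and Shvartsman \cite{VS}, although we do not need their smoothness criterion. Letting the weight of a Poincar\'e series tend to infinity is a classical device. We use it in the manner of Kowalski, Saha and Tsimerman \cite{KST} (see \cite{Kum} for Hilbert forms) and include the proof.

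There is a sign to watch when comparing with \cite{St17}. For $d\equiv1\pmod4$ the lattice used there is $L$. For $d\equiv2,3\pmod4$ the result is stated for the Hilbert modular group acting on $H^2$, but the computations use
$$L^-=U\oplus\langle-2\rangle\oplus\langle2d\rangle,$$
which is $L$ with $Q$ replaced by $-Q$. This lattice corresponds to $SL_2(\OO)$ acting on the product of an upper and a lower half-plane, and it can have a different algebra of forms. So that both readings are covered, we also prove the following.

\begin{theorem}\label{opposite}
Let $d>5$ and $d\equiv2,3\pmod4$. Then $A(O^+(L^-))$ is free if and only if $d=6$ or $d=15$. The weights of the generators are $2,2,4$ and $2,2,2$ respectively.
\end{theorem}

Thus the result of \cite{St17}, if read literally for $L^-$, fails for these two fields and holds for all the others. The proof of Theorem \ref{main} is contained in the next section and is independent of Theorem \ref{opposite}.

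\section*{Estimation of dimensions}

Let $R=\mathbb{C}[\xi,\xi^{-1}][q]/(q^3)$. By Theorem \ref{koecher}, truncation of the Fourier series is a ring homomorphism
$$\rho:A(\Gamma)\longrightarrow\mathbb{C}+qR\subset R.$$

\begin{lemma}\label{upper}
If $A(\Gamma)$ is generated by three forms, then $\dim\rho(A_k(\Gamma))\leq6$ for all large even $k$.
\end{lemma}
\begin{proof}
Let $f_1,f_2,f_3$ be generators of weights $k_1,k_2,k_3>0$. If all three have constant term zero, then $\rho(A_k(\Gamma))=0$ for $k>2\max k_i$. Otherwise we may assume that $\rho(f_1)\in1+qR$. The binomial series gives a unit $u\in1+qR$ with $u^{k_1}=\rho(f_1)$. Write
$$\rho(f_2)=u^{k_2}(\alpha+X),\qquad\rho(f_3)=u^{k_3}(\beta+Y),\qquad\alpha,\beta\in\mathbb{C},\quad X,Y\in qR.$$
A monomial of weight $k$ in the $f_i$ is mapped to $u^k$ times a polynomial in $X,Y$. Since $q^3=0$, the space $\rho(A_k(\Gamma))$ lies in the span of
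\[u^k,\quad u^kX,\quad u^kY,\quad u^kX^2,\quad u^kXY,\quad u^kY^2.\qedhere\]
\end{proof}

For an integer $m\geq0$ put
$$\theta_m(z)=\sum_{(n,r)\in I,\ Dn^2-r^2=m}q^n\xi^r.$$
In particular $\theta_0=1$.

\begin{lemma}\label{lower}
For every $m\geq 0$ there are forms $F_{m,k}\in A_k(O^+(L))$, $k=6,8,10,\ldots$, such that each Fourier coefficient of $F_{m,k}$ tends to the corresponding coefficient of $\theta_m$ as $k\to\infty$.
\end{lemma}
\begin{proof}
Let $v_0=(0,-1,0)\in L$, so that $(\omega(z),v_0)=1$. Taking scalar products in $g\omega(z)=j(g,z)\omega(gz)$ gives
\begin{equation}\label{j}
j(g,z)=(\omega(z),g^{-1}v_0),\qquad h(gz)=h(z)\,|j(g,z)|^{-2}.
\end{equation}
Let $P$ be the stabilizer of $v_0$ in $O^+(L)$. An element of $P$ preserves the coordinate $a$ and induces an isometry of $v_0^\perp/\mathbb{Z}v_0=\OO$. So it acts on $H^2$ as a composition of a translation by an element of $\OO$, a map $z\mapsto(\varepsilon z_1,\varepsilon'z_2)$ with $\varepsilon$ a totally positive unit, and possibly $\sigma$. Since $Dn^2-r^2=4D\nu\nu'$, all such maps preserve $\theta_m$. We can therefore set
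\begin{equation}\label{poincare}
F_{m,k}(z)=\frac12\sum_{g\in P\backslash O^+(L)}\theta_m(gz)\,j(g,z)^{-k}.
\end{equation}
Different cosets give different primitive isotropic vectors $v=g^{-1}v_0\in L$.

\emph{Convergence.} For each $n\geq1$ the series $\theta_m$ has at most two terms, and each has modulus at most $e^{-2\pi n\min(y_1,y_2)}$ because $\nu+\nu'=n$. Hence $\theta_m$ is holomorphic and $|\theta_m(z)|\leq1+1/\min(y_1,y_2)$. Fix a totally positive unit $\varepsilon>1$. Acting by its powers changes neither $\theta_m$ nor $h$, and allows us to assume $\varepsilon^{-1}\leq y_1/y_2\leq\varepsilon$. Therefore
\begin{equation}\label{theta}
|\theta_m(z)|\leq1+\sqrt{\varepsilon/h(z)}\qquad\text{for all }z\in H^2.
\end{equation}
Now let $z$ range over a compact set, and fix a Euclidean norm on $L\otimes\mathbb{R}$. The real vectors orthogonal to $\omega(z)$ form a negative definite plane, which contains no nonzero isotropic vector. By compactness there is $c>0$ with $|(\omega(z),v)|\geq c\|v\|$ for all real isotropic $v$. Together with (\ref{j}) and (\ref{theta}), this bounds the general term of (\ref{poincare}) by
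$$C|j(g,z)|^{1-k}\leq C(c\|v\|)^{1-k},$$
where $C$ does not depend on $g$ or $k$. As $L$ has rank $4$, the series converges absolutely and locally uniformly for $k\geq6$. Since $j$ is a cocycle, the sum lies in $A_k(O^+(L))$.

\emph{The limit.} The cosets of $g=\pm1$, where $v=\pm v_0$, together contribute $\theta_m$ to $F_{m,k}$. Every other primitive isotropic vector $v=(a,b,\lambda)$ has $a\neq0$ and $b=\lambda\lambda'/a$, so
$$|j(g,z)|=|az_1z_2-\lambda'z_1-\lambda z_2+b|=|a|\,\Big|z_1-\frac{\lambda}{a}\Big|\,\Big|z_2-\frac{\lambda'}{a}\Big|\geq y_1y_2.$$
On a compact set where $y_1=y_2=2$ we get
$$|F_{m,k}-\theta_m|\leq4^{6-k}\,C\sum_g|j(g,z)|^{-5}\longrightarrow0$$
uniformly. The Fourier coefficients are integrals over such a set, so they converge too.
\end{proof}

\subsection*{The proof of theorem \ref{main}}
\begin{proof}
Let $\delta\in\{0,1\}$ be the parity of $D$, and consider seven pairs:
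$$\begin{array}{c|ccccccc}
(n,r)&(0,0)&(1,\delta+2)&(1,\delta)&(2,6)&(2,4)&(2,2)&(2,0)\\ \hline
Dn^2-r^2&0&D-(\delta+2)^2&D-\delta^2&4D-36&4D-16&4D-4&4D
\end{array}$$
Since $D>12$, we have $D>9$ and $4D-36>D$, so the second row is strictly increasing. Thus all seven pairs lie in $I$ and give seven different values of $m=Dn^2-r^2$.

By Lemma \ref{lower}, the matrix of coefficients of the seven forms $F_{m,k}$ at these seven pairs tends to the identity matrix. These forms belong to $A_k(\Gamma)$, and all the pairs have $n\leq 2$. Hence $\dim\rho(A_k(\Gamma))\geq7$ for all large even $k$. By Lemma \ref{upper}, three forms cannot generate $A(\Gamma)$. By Theorem \ref{bb}, a free system of generators would consist of three forms.
\end{proof}

\section*{The opposite lattice, $d\equiv2,3$ mod 4}

In this section $D=4d$, $A=A(O^+(L^-))$, and $t$ is the number of primes dividing $D$. The map $\lambda\mapsto\nu=\lambda/\sqrt D$ identifies $L^-$ with $U\oplus\OO^\vee$, where $\OO^\vee$ carries the quadratic form $D\nu\nu'$. In this way the elements of $A$ become functions on $H^2$ with periods $\OO^\vee$.

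For a finitely generated algebra $S$ of transcendence degree $3$, graded by even weights, put
$$V(S)=\lim_{s\to1^-}(1-s)^3\sum_{n\geq0}\dim S_{2n}\,s^n.$$
A free algebra with generators of weights $2a_1,2a_2,2a_3$ has $V=1/(a_1a_2a_3)$.

\begin{lemma}\label{volume}
$V(A)=2^{2-t}\zeta_\K(-1)$.
\end{lemma}
\begin{proof}
By \cite[Theorem 3]{HK}, the group $SO^+(L^-)/\{\pm1\}$ is the Hurwitz--Maass extension of $\Gamma'=PSL(\OO\oplus\sqrt d\,\OO)$. The index of $\Gamma'$ in it is $2^{t-1}$, and $\Gamma'$ is the image of the discriminant kernel. Since $O^+(L^-)$ contains a reflection, $\Gamma'$ is normal of index $2^t$ in $O^+(L^-)/\{\pm1\}$.

Shimizu's formula \cite[Chapter IV]{vdG} gives $\dim A_{2n}(\Gamma')\sim2\zeta_\K(-1)n^2$, so $V(A(\Gamma'))=4\zeta_\K(-1)$. By Theorem \ref{bb} the quotient group acts faithfully on $A(\Gamma')$. Hence $A(\Gamma')$ is a finite module of rank $2^t$ over the ring of invariants $A$, and $V(A(\Gamma'))=2^tV(A)$.
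\end{proof}

The next lemma is a standard comparison of Hilbert series.

\begin{lemma}\label{generate}
Let $f_1,f_2,f_3\in A$ be algebraically independent forms of weights $2a_1,2a_2,2a_3$. If $V(A)=1/(a_1a_2a_3)$, then they generate $A$.
\end{lemma}
\begin{proof}
Let $f\in A$ have weight $2a>0$. The domain $S=\mathbb{C}[f_1,f_2,f_3,f]$ has transcendence degree $3$, so it is defined by one homogeneous relation, say of weight $2b$. Then $V(S)=b/(aa_1a_2a_3)$, and $V(S)\leq V(A)$ gives $b\leq a$. The relation involves $f$, so it expresses $f$ as a polynomial in $f_1,f_2,f_3$.
\end{proof}

To construct forms we use the Doi--Naganuma lift. Write $\chi=\left(\frac D\cdot\right)=\prod_{p\mid D}\chi_p$, where the conductor of $\chi_p$ is a power of $p$. Call $\varphi=\sum a(n)\ee(n\tau)\in M_k(\Gamma_0(D),\chi)$ a \emph{plus form} if $a(n)=0$ whenever $\chi_p(n)=-1$ for some $p\mid D$. Put $c(n)=2^{t(n)}a(n)$, where $t(n)$ is the number of primes dividing $\gcd(n,D)$.

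\begin{theorem}[Zhang {\cite[\S3]{Zh}}, Borcherds {\cite[Theorem 14.3]{Bor}}]\label{lift}
If $\varphi$ is a plus form of even weight $k\geq2$, then
$$\Phi(\varphi)=-\frac{B_k}{2k}c(0)+\sum_{\mu\in\OO,\ \mu\gg0}\ \sum_{l\geq1}l^{k-1}c(\mu\mu')\,\ee(l\mu z_1+l\mu'z_2)$$
belongs to $A_k$. Here $B_k$ is the Bernoulli number.
\end{theorem}

More precisely, Zhang shows that the series $\sum_{n\equiv\mu\mu'\,(D)}c(n)\ee(n\tau/D)$, indexed by $\mu\in\OO/\sqrt D\,\OO$, are the components of a form for the Weil representation of $L^-$. This form is invariant under all automorphisms of the discriminant form. Its lift in the sense of Borcherds is $\Phi(\varphi)$, which is therefore modular for the whole of $O^+(L^-)$.

\subsection*{The proof of theorem \ref{opposite}}
\begin{proof}
Suppose that $A$ is free. Then $1/V(A)$ is a positive integer. The prime $2$ ramifies in $\K$, so there are ideals of norms $n^2$ and $2n^2$ for all $n\geq1$, and $\zeta_\K(2)>\frac54\zeta(4)$. By the functional equation,
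$$2^{t-2}\geq\zeta_\K(-1)=\frac{D^{3/2}}{4\pi^4}\zeta_\K(2)>\frac{d^{3/2}}{36}.$$
This gives $d\leq10$ for $t\leq2$ and $d\leq17$ for $t=3$. For $t\geq4$ it contradicts $d\geq3\cdot5^{t-2}$. Hence $d$ is $6$, $7$, $10$ or $15$. Siegel's formula $\zeta_\K(-1)=\frac1{60}\sum_{r\in\mathbb{Z},\,r^2<d}\sigma_1(d-r^2)$, see \cite[Chapter I]{vdG}, gives $V(A)=\frac12,\frac23,\frac76,1$ respectively. So $d=6$ or $d=15$.

Conversely, let $d=6$ or $15$. By Lemma \ref{generate} it is enough to find algebraically independent forms of weights $2,2,4$ or $2,2,2$ respectively. The sum of Hecke's Eisenstein series of weight $2$ \cite[Theorem 4.7.1]{Miy} over all splittings of $\prod\chi_p$ into two factors is
$$\tfrac12L(-1,\chi)+\sum_{n\geq1}\ \sum_{m\mid n}m\prod_{p\mid D}\big(\chi_p(m)+\chi_p(n/m)\big)\,\ee(n\tau).$$
This is a plus form with nonzero constant term. Let $f_1$ be its lift, scaled to have constant term $1$.

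The other two forms come from the theta series
$$\vartheta=\frac12\sum_\alpha\psi(\alpha)\operatorname{Re}(\alpha^{k-1})\,\ee(\alpha\overline\alpha\tau),$$
where $\alpha$ runs over the integers of an imaginary quadratic field $E$, as in the following table ($u,v\in\mathbb{Z}$).
$$\begin{array}{|c|c|c|c|c|l|}
\hline
&d&k&\alpha&\psi(\alpha)&\text{coefficients}\\ \hline
\vartheta_1&6&2&u+v\sqrt{-2}&\chi_3(u+v)&c(1)=1,\ c(3)=-2\\
\vartheta_2&6&4&u+v\sqrt{-2}&\chi_3(u+v)&c(1)=1,\ c(3)=10\\
\vartheta_3&15&2&u+v\sqrt{-5}&\chi_3(u+v)&c(1)=1,\ c(4)=-4,\ c(10)=0\\
\vartheta_4&15&2&u+v\frac{1+\sqrt{-15}}2&\chi_2(u)&c(1)=1,\ c(4)=1,\ c(10)=-10\\[2pt] \hline
\end{array}$$
Here $\chi_3=\left(\frac{-3}\cdot\right)$, and $\chi_2=\left(\frac{-4}\cdot\right)$ for $d=15$. Up to sign, the only $\alpha\neq1$ contributing to the listed coefficients are $1+\sqrt{-2}$ in the first two rows, $2$ in the third, and $\frac{1-\sqrt{-15}}2$, $\frac{5-\sqrt{-15}}2$ in the fourth.

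In each row $\psi$ is an odd real character modulo an ideal $\mathfrak f$ of norm $3$ or $4$. By Hecke's theorem, $\vartheta$ is a form of weight $k$, level $|\operatorname{disc}E|\,N\mathfrak f=D$ and character $\left(\frac{\operatorname{disc}E}\cdot\right)\psi|_{\mathbb{Z}}=\chi$. (Average \cite[Theorem 4.8.2]{Miy} over the Hecke characters extending $(\alpha)\mapsto\psi(\alpha)\alpha^{k-1}$, and take real parts of the coefficients.) It is also a plus form. Indeed, if $p\mid\operatorname{disc}E$, then $\chi_p$ is a genus character of $E$, so $\chi_p(\alpha\overline\alpha)\neq-1$. For the remaining prime we have $\chi_p(\alpha\overline\alpha)=\psi(\alpha)\psi(\overline\alpha)$, and when this equals $-1$ the terms of $\alpha$ and $\overline\alpha$ cancel.

Put $\eta=2+\sqrt6$ or $\eta=3+\sqrt{15}$ respectively, and now write $q^n\xi^r$ for $\ee(\mu z_1+\mu'z_2)$ with $\mu=n+r\eta$. Since $\eta'<0<\eta$, a totally positive $\mu$ has $n\geq1$, and there are finitely many of them for each $n$.

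Let $d=6$. For $n=1$ we have $r=0,1,2$, with $\mu\mu'=1,3,1$. Hence
$$f_2=\Phi(\vartheta_1)=(1-\xi)^2q+O(q^2),\qquad f_3=\Phi(\vartheta_2)=(1+10\xi+\xi^2)q+O(q^2).$$

Let $d=15$. For $n=1$ we have $r=0,1$, with $\mu\mu'=1,1$. For $n=2$ we have $r=0,1,2$, with $\mu\mu'=4,10,4$. Hence
$$f_2=\Phi(\vartheta_3)=(1+\xi)q+O(q^2),\qquad f_3=\Phi(\vartheta_4-\vartheta_3)=5(1-\xi)^2q^2+O(q^3).$$

In both cases the leading terms of $f_2$ and $f_3$ are algebraically independent, since their Jacobian with respect to $q,\xi$ is not zero. In a homogeneous relation between $f_1,f_2,f_3$, the exponent of $f_1$ in each monomial is determined by the other two exponents. As $f_1=1+O(q)$, the part of lowest order in $q$ would be a nontrivial relation between these leading terms. So $f_1,f_2,f_3$ are algebraically independent.
\end{proof}

\section*{Conclusion}
The known algebras show that Theorem \ref{main} is sharp in two ways.

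For $D=5$ and $D=8$ the symmetric forms of even weight do form free algebras, with generators of weights $2,6,10$ \cite{Gun} and $2,4,6$ \cite{Ham}. In these cases the pair $(2,6)$ does not belong to $I$, so our argument does not apply. For $D=12$ it stops because the pairs $(2,6)$ and $(1,0)$ give the same value of $Dn^2-r^2$.

For $D=13$, the first discriminant covered by the theorem, the seven values are $0,4,12,16,36,48,52$. Here the symmetric forms of even weight are generated by four forms, of weights $2,4,6,6$ \cite{GZ}. So the number three in Theorem \ref{main} cannot be replaced by four.

\begin{thebibliography}{99}
\bibitem{BB} W.~L.~Baily, A.~Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. 84 (1966), 442--528.
\bibitem{Bor} R.~E.~Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. 132 (1998), 491--562.
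\bibitem{Bru} J.~H.~Bruinier, \emph{Hilbert modular forms and their applications}, in: The 1-2-3 of Modular Forms, Springer, 2008; arXiv:math/0609763.
\bibitem{vdG} G.~van der Geer, \emph{Hilbert Modular Surfaces}, Springer, 1988.
\bibitem{GZ} G.~van der Geer, D.~Zagier, \emph{The Hilbert modular group for the field $\mathbb{Q}(\sqrt{13})$}, Invent. Math. 42 (1977), 93--133.
\bibitem{Gun} K.-B.~Gundlach, \emph{Die Bestimmung der Funktionen zur Hilbertschen Modulgruppe des Zahlk\"orpers $\mathbb{Q}(\sqrt5)$}, Math. Ann. 152 (1963), 226--256.
\bibitem{Ham} W.~F.~Hammond, \emph{The modular groups of Hilbert and Siegel}, Amer. J. Math. 88 (1966), 497--516.
\bibitem{HK} A.~Hauffe-Waschb\"usch, A.~Krieg, \emph{The Hilbert modular group and orthogonal groups}, Res. Number Theory 8 (2022); arXiv:2112.11293.
\bibitem{KST} E.~Kowalski, A.~Saha, J.~Tsimerman, \emph{A note on Fourier coefficients of Poincar\'e series}, Mathematika 57 (2011), 31--40; arXiv:1008.2288.
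\bibitem{Kum} M.~Kumari, \emph{Non-vanishing of Hilbert Poincar\'e series}, arXiv:1806.08902.
\bibitem{Miy} T.~Miyake, \emph{Modular Forms}, Springer, 1989.
\bibitem{St17} E.~Stuken, \emph{Nonfreeness of algebras of symmetric Hilbert modular forms of even weight for $\mathbb{Q}(\sqrt d)$ where $d>5$}, arXiv:1706.04006.
\bibitem{St19} E.~Stuken, \emph{Free algebras of Hilbert automorphic forms}, Funct. Anal. Appl. 53 (2019), 37--50.
\bibitem{VS} E.~B.~Vinberg, O.~V.~Shvartsman, \emph{A criterion of smoothness at infinity for an arithmetic quotient of the future tube}, Funct. Anal. Appl. 51 (2017), 32--47.
\bibitem{Zh} Y.~Zhang, \emph{An isomorphism between scalar-valued modular forms and modular forms for Weil representations}, Ramanujan J. 37 (2015), 181--201; arXiv:1307.4390.
\end{thebibliography}

\end{document}
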